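\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\pos{\mathsf{pos}}
\newcommand\Diff{\mathrm{Diff}}
\newcommand\BDiff{\mathrm{BDiff}}
\newcommand\Top{\mathrm{Top}}
\newcommand\scal{\mathrm{scal}}
\newcommand\CC{\mathscr{C}^{\pos}_{\sqcup}(M\times I)_g}
\newcommand\MM{\mathscr{M}^{\pos}_{\sqcup}(M\times I)_g}
\newcommand\BB{\BDiff_{\sqcup}(M\times I)}
\DeclareMathOperator*{\hocolim}{hocolim}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The moduli space of positive scalar curvature concordances\\ in all degrees}
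\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact connected manifold of dimension at least five with a metric $g$ of positive scalar curvature. The moduli space $\MM$ of concordances starting at $g$ fibres over the classifying space of the pseudoisotopy group of $M$. We show that this fibration is trivial over every finite complex, and so is surjective on all homotopy groups. For scalar curvature, this strengthens a theorem of Botvinnik and Wraith by removing the parity hypothesis, the stable range and the rational coefficients.
\end{abstract}

\section{Introduction}

We first describe the result informally, and state it precisely once the notation is in place.

Let $g$ be a metric of positive scalar curvature (psc) on a compact manifold $M$. A psc concordance starting at $g$ is a psc metric on the cylinder $M\times I$ which equals $g+dt^2$ along the bottom and the sides, and is an unspecified product along the top. Pseudoisotopies act freely on concordances, and the quotient is the moduli space $\MM$. Forgetting the curvature condition maps it to the classifying space of the pseudoisotopy group.

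Botvinnik and Wraith \cite{BWr} proved that $\pi_{4q}\MM\otimes\Q\neq0$ when $\dim M$ is even and large compared with $q$. They did so by lifting Hatcher's bundles along the forgetful map. We shall see that every class lifts.

\medskip
\noindent{\bf Main Theorem (simplified form):} {\it If $\dim M\ge5$, the forgetful map is surjective on every homotopy group.}
\medskip

From now on $M$ is compact and connected, of dimension $n\ge5$, and $g$ is a product near $\partial M$ if the boundary is non-empty. Put $\sqcup=(M\times\{0\})\cup(\partial M\times I)$. Let $\CC$ be the space of psc metrics on $M\times I$ which equal $g+dt^2$ near $\sqcup$ and are products near $M\times\{1\}$. Let $\Diff_\sqcup(M\times I)$ be the group of diffeomorphisms which are the identity near $\sqcup$ and products near $M\times\{1\}$. This group acts freely on the contractible space of all metrics with these boundary conditions, and we obtain a fibration
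\begin{equation}\label{fib}
\CC\longrightarrow\MM\longrightarrow\BB .
\end{equation}
In \cite{BWr} the boundary conditions are imposed only to infinite order. Cutting off an error which vanishes to infinite order is a $C^2$-small change, so the two conventions give weakly equivalent spaces.

\begin{maintheorem}
Let $n\ge5$. For every finite CW complex $X$ and every map $X\to\BB$, the pull-back of \eqref{fib} is fibrewise weakly equivalent to the product $X\times\CC$.
\end{maintheorem}

\begin{corollary}\label{corA}
For every $j\ge1$ and every base point there is a short exact sequence
\[
1\to\pi_j\CC\to\pi_j\MM\to\pi_j\BB\to1 .
\]
It splits if $j\ge2$ and the last group is finitely generated. Moreover, the map $\phi\mapsto(\phi|_{M\times\{1\}})^*g$ from $\Diff_\sqcup(M\times I)$ to the space of psc metrics on $M$ is trivial on all homotopy groups.
\end{corollary}

Thus any class in the homotopy of the pseudoisotopy group, torsion or not and stable or not, gives a class for the moduli space. For instance, we recover the scalar curvature case of \cite{BWr}, in both parities and for $4q$ up to about $3n/2$.

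\begin{corollary}\label{corB}
Let $n\ge10$ and $q\ge1$. If $4q\le n-3$ or $4q<3\lfloor\frac{n-1}{2}\rfloor-7$, then $\pi_{4q}\MM\otimes\Q\neq0$.
\end{corollary}

\begin{remark}
In a stable range, lifts can be constructed from Igusa's parametrized Morse theory and Walsh's family version of the Gromov--Lawson construction; see \cite{BHSW} and especially \cite[Theorem 3.7]{HSS}. Outside that range, Botvinnik and Watanabe \cite{BWa} lifted certain graph classes when $M$ is a disc.

The closest result valid in all degrees is due to Ebert and Randal-Williams \cite[Theorem E]{ERW}. When $\dim W\ge6$ and $(W,\partial W)$ is $2$-connected, they factor the action of $\Diff_\partial(W)$ on psc metrics with fixed boundary values through a Madsen--Tillmann spectrum. This does not cover a moving boundary, or a closed manifold. On $\pi_0$, the last assertion of Corollary \ref{corA} is contained in work of Frenck \cite{F}.
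\end{remark}

\begin{remark}
The Main Theorem is false for $n=4$, where Ruberman \cite{R} found pseudoisotopic diffeomorphisms which pull a psc metric back to non-isotopic metrics. The theorem of \cite{BWr} also treats $k$-positive Ricci curvature, about which we make no claim. Nor do we claim that our trivializations over different finite complexes are compatible.
\end{remark}

For the proof we realize a bundle of cylinders as a family of domains in $M\times[0,2]$, and deform it to a constant family through fold singularities. Each fold is a surgery of codimension at least three when crossed in one of its two directions, so psc metrics can be carried across it in that direction. Further surgeries of low dimension then make all these maps invertible.

Several ideas are borrowed. Organizing folds as a homotopy colimit over surgeries is due to Madsen and Weiss \cite{MW}, and was applied to psc metrics by Perlmutter \cite{P}. Performing many disjoint surgeries at once, rather than choosing between them, comes from \cite{MW,GRW}. That $2$-connectivity makes surgery maps invertible is a theme of \cite{EF,ERW,F}. Our main external inputs are the surgery theorem of Chernysh and an $h$-principle of Eliashberg and Mishachev.

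Section \ref{models} constructs the family with folds. Section \ref{lifting} defines the surgery maps and identifies some which are equivalences, and Section \ref{good} shows that all surgery maps between $2$-connected domains are equivalences. In Section \ref{conc} we assemble these maps and prove the Main Theorem and its corollaries.

\section{Models for classifying spaces}\label{models}

Put $Q=M\times[0,2]$, with second coordinate $t$. A \emph{domain} is a compact codimension zero submanifold $V\subset Q$ which coincides with $M\times I$ near $\partial Q$. We write $\Sigma=\Sigma(V)$ for its frontier and $V^c$ for the closure of its complement.

Let $F(V)$ be the space of psc metrics on $V$ which equal $g+dt^2$ near $V\cap\partial Q$ and are products near $\Sigma$ with respect to some collar. Collars form a contractible space, so we may fix one whenever convenient. In particular $F(M\times I)\simeq\CC$. We use the same notation for abstract manifolds whose boundary consists of a part near which the metric is prescribed and a \emph{free} part near which it need only be a product. Spaces of metrics are regarded as simplicial sets of smooth families, and \emph{equivalence} means weak homotopy equivalence.

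Consider the space of embeddings $M\times I\to Q$ which are the identity near $\sqcup$ and otherwise avoid $\partial Q$. It is weakly contractible. Indeed, a compact family is the identity on a common neighbourhood of $\sqcup$, and we may precompose with an isotopy, fixed near $\sqcup$, which shrinks $M\times I$ into that neighbourhood.

It follows that a map from a closed manifold $X$ to $\BB$ is represented by a smooth family of domains $W_x$, $x\in X$, each ambient isotopic to $M\times I$ relative to $\partial Q$. The spaces $F(W_x)$ form a bundle equivalent to the pull-back of \eqref{fib}. Fix such a family, and write $W_x=\{f_x\le0\}$, where $0$ is a regular value of $f_x$ and $f_x=t-1$ near $\partial Q$.

\begin{lemma}\label{form}
There is a smooth family of nowhere vanishing $1$-forms $\alpha_x$ on $Q$ which equal $dt$ near $\partial Q$ and $df_x$ along $\Sigma(W_x)$.
\end{lemma}

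The proof is given at the end of the section.

Let $Y$ be a compact manifold and let $Z=\{f=0\}\subset Y\times Q$ be a hypersurface. Write $d^vf$ for the differential of $f$ along $Q$. Then $Z$ is tangent to the fibres $\{y\}\times Q$ where $d^vf=0$, and such a tangency is a \emph{fold} if the Hessian of $f$ along $Q$ is non-degenerate. We need the following case of the $h$-principle for embeddings into foliations \cite[\S1.3 and \S3.2]{EM}, in its version with folds. For hypersurfaces this goes back to \cite{E}; see also the survey \cite{AG}.

\begin{theorem}[Eliashberg--Mishachev]\label{folds}
Let $Z_0\subset Y\times Q$ be a compact hypersurface which is transverse to the fibres near $\partial Z_0$. Suppose that its field of tangent planes is homotopic, relative to a neighbourhood of $\partial Z_0$, to a field of hyperplanes transverse to the fibres. Then $Z_0$ is isotopic, relative to a neighbourhood of $\partial Z_0$, to a hypersurface whose only tangencies are folds.
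\end{theorem}

\begin{proposition}\label{sweep}
Let $Y=X\times[0,1]$. There is a codimension zero submanifold of $Y\times Q$, equal to $Y\times M\times I$ near $Y\times\partial Q$, whose frontier has only fold tangencies and has none near $\partial Y$. Its slice over $(x,1)$ is $W_x$, and its slice over $(x,0)$ is a fixed domain $V_0$ isotopic to $M\times I$.
\end{proposition}

\begin{proof}
Choose a neighbourhood $O$ of $\partial Q$ on which $\alpha_x=dt$ and $f_x=t-1$ for all $x$. Choose $\beta:M\to(0,1]$, equal to $1$ near $\partial M$, with $V_0:=\{t\le\beta\}\subset O$. Let $\lambda:[0,1]\to[0,1]$ be $0$ near $0$ and $1$ near $1$, with $\lambda'>0$ where $0<\lambda<1$. For $(x,s)\in Y$ put
\[
f=(1-\lambda(s))(t-\beta)+\lambda(s)f_x,\qquad Z_0=\{f=0\}.
\]
The closed set $B\subset Z_0$ on which $\partial_sf=0$ is a neighbourhood of $\partial Z_0$. At a point of $B$, either $\lambda=1$ and $d^vf=\alpha_x$, or the point lies on the graph of $\beta$, where both $d^vf$ and $\alpha_x$ take the value $1$ on $\partial_t$. So along $B$ no convex combination of $d^vf$ and $\alpha_x$ vanishes. In particular $Z_0$ is a smooth hypersurface.

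After interpolating near $\partial Z_0$, we may assume that $\alpha=d^vf$ there. The covectors $df+u(\alpha-d^vf)$, $0\le u\le1$, do not vanish on $B$, and off $B$ they have non-zero $ds$-component. At $u=1$ their component along $Q$ is $\alpha\neq0$. Now apply Theorem \ref{folds}, extend the isotopy to $Y\times Q$, and take the image of $\{f\le0\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{form}]
Identify vectors and covectors using $g+dt^2$, and let $\nu$ be the outward normal of $\Sigma(W_x)$. It suffices to deform $\nu$ to $\partial_t$ through non-zero vectors, continuously in $x$ and relative to a neighbourhood of $\partial Q$. We can then modify $dt$ in a collar of $\Sigma(W_x)$.

Let $\chi:[0,\infty)\to[0,1]$ be $1$ near $0$ and have small support. For points $a=(p,t)$ and $b=(p',t')$ of $Q$, write $\chi=\chi(\mathrm{dist}(p,p'))$ and set
\[
v(a,b)=\chi\cdot(\exp_p^{-1}p',\,t'-t)+(1-\chi)\,\partial_t\ \in T_aQ .
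\]
This vector is non-zero whenever $a\neq b$.

The bundles $W_x$ and $W_x^c$ deformation retract fibrewise onto $M\times\{0\}$ and $M\times\{2\}$. Hence for $z\in\Sigma(W_x)$ we can choose paths $a_u$ in $W_x$ and $b_u$ in $W^c_x$, depending continuously on $(x,z)$, as follows. They leave $z$ in the directions $-\nu$ and $\nu$, never return to $\Sigma(W_x)$, end on $M\times\{0\}$ and $M\times\{2\}$, and are vertical for $z$ near $\partial Q$.

Parallel transport $v(a_u,b_u)$ back to $z$ along the first path, and normalize. The result tends to $\nu$ as $u\to0$, equals $\partial_t$ for $z$ near $\partial Q$, and has positive $t$-component at $u=1$. A linear homotopy to $\partial_t$ finishes the proof.
\end{proof}

\section{Lifting moves to spaces of metrics}\label{lifting}

Let $g_\delta$ be the torpedo metric of radius $\delta$ on $D^m$, $m\ge3$, constructed in \cite[\S2]{EF}. It is $O(m)$-invariant and equals $dr^2+\delta^2ds^2_{m-1}$ near the boundary. Its sectional curvatures are non-negative, and are at least $\delta^{-2}$ on planes tangent to the concentric spheres.

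A \emph{tube} in an $(n+1)$-manifold $V$ is a tubular neighbourhood $T=N\times D^m$, $m\ge3$, of a compact neat submanifold $N$, meeting $\partial V$ only in its free part. Given a metric $h_N$ which is a product near $\partial N$, put $b=h_N+g_\delta$. Let $F(V;T)\subset F(V)$ consist of the metrics which equal $b$ near $T$.

\begin{theorem}[{Chernysh; see \cite[Theorem 1.2]{EF}}]\label{chern}
If $b$ is psc, the inclusion $F(V;T)\to F(V)$ is an equivalence.
\end{theorem}

In \cite{EF} the whole boundary is free. The deformations constructed there are supported in a tubular neighbourhood of $N$ which may be taken arbitrarily close to $T$. So the theorem holds equally for metrics prescribed near a closed set disjoint from $T$, and we use it in this form.

A \emph{step} replaces a tube $N\times D^m$ by $T'=P\times S^{m-1}$ in one of two ways, where $j\ge1$.
\begin{itemize}
\item \emph{Surgery}: $N=S^{j-1}$ and $P=D^j$.
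\item \emph{Drilling}: $N=D^j$, and $P$ is a half-disc of dimension $j+1$ with flat face $N$. Its other face becomes free boundary.
\end{itemize}
In each case fix an $O(j)$-invariant metric $h_P$ which is a product near all faces and corners, let $h_N$ be its restriction, and put $b'=h_P+\delta^2ds^2_{m-1}$. We also count as steps the deletion of an interior ball $T=D^{n+1}$ carrying $g_\delta$, and the addition of a disjoint such ball (for which $T=\emptyset$). For small $\delta$, replacing $b$ by $b'$ gives
\begin{equation}\label{span}
F(V)\xleftarrow{\ \simeq\ }F(V;T)\longrightarrow F(V'),
\end{equation}
and hence a homotopy class of maps $F(V)\to F(V')$.

\begin{definition}
Let $j+m=n+1$ with $m\ge3$. For $j\ge1$ put
\[
C=\{|x|\le2,\ |z|\le1\}\subset\R^j\times\R^m,\qquad H_0=C\cap\{|x|\ge1\}.
\]
Let $H_1$ be the union of $H_0$ with a thin neighbourhood of the \emph{core} $\{|x|\le1,\ z=0\}$, with corners smoothed invariantly under $O(j)\times O(m)$. For $j=0$, let $C=H_1$ be a ball and $H_0=\emptyset$.

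A \emph{cell} for a domain $V$ is an embedding of $C$ in the interior of $Q$, taken modulo $O(j)\times O(m)$, which meets either $V$ or $V^c$ in $H_0$. The associated \emph{move} replaces $H_0$ by $H_1$. It is an \emph{attaching} move in the first case and a \emph{drilling} move in the second. We call $j$ the \emph{dimension} of the move and of the cell.
\end{definition}

A drilling move, or a move with $j=0$, is a single step. An attaching move with $j\ge1$ consists of two steps. First do surgery on the tube $S^{j-1}\times D^{m+1}$ around the attaching sphere, pushed into the interior of $H_0$. The fixed set of $O(m)$ then contains a neat $j$-disc bounded by the attaching sphere. Drilling it out leaves $H_0$ with a $j$-handle attached, which is $H_1$.

We fix all these tubes and identifications $O(j)\times O(m)$-equivariantly inside $C$. Every move then induces a homotopy class $F(V)\to F(V')$. These classes are natural for diffeomorphisms of $Q$ which are the identity near $\partial Q$. By Theorem \ref{chern}, moves with disjoint cells commute up to homotopy.

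To compute composites of steps we use Cheeger deformations \cite{C}, in the manner of Lawson and Yau \cite{LY}. Let $\Gamma=O(3)$. All our $\Gamma$-manifolds are locally modelled on $\R^3\times\R^{n-2}$, or a half-space of it, with $\Gamma$ acting on the first factor. Off the fixed set an invariant metric is a warped product $G=h+\varphi^2ds_2^2$. Its Cheeger deformation is the smooth metric
\[
G^u=h+a\varphi^2ds^2_2,\qquad a=(1+u\varphi^2)^{-1},\quad u\ge0 .
\]
The warped product formula, with $\Delta=\mathrm{tr}\,\mathrm{Hess}$, gives
\begin{align}
\scal(G^u)&=\scal(h)-4a\frac{\Delta\varphi}{\varphi}+2\,\frac{1-a^2|d\varphi|^2}{\varphi^2}+12ua^2|d\varphi|^2+2u\notag\\
&\ge K_{hh}+aK_{hv}+K_{vv}+2u .\label{cheeger}
\end{align}
Here $K_{hh}=\scal(h)$, $K_{hv}=-4\Delta\varphi/\varphi$ and $K_{vv}=2(1-|d\varphi|^2)/\varphi^2$ are the sums of the sectional curvatures of $G$ over horizontal, mixed and vertical coordinate planes. This has two consequences.

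First, let $E$ be a compact $\Gamma$-manifold whose whole boundary is free, and let $G$ be an invariant metric which is a product near $\partial E$. Then $G^u\in F(E)$ for large $u$, uniformly over compact families of $G$. The space of such $G$ is connected, so we obtain a \emph{canonical component} of $F(E)$.

Second, let $\Gamma$ act on a tube and its replacement through a standard inclusion in $O(j)$ or $O(m)$. We then call the step \emph{equivariant}. The sectional curvatures of $b$ and $b'$ are bounded below independently of $\delta$. Some plane tangent to $S^{m-1}$ is horizontal or vertical, and its curvature is at least $\delta^{-2}$. By \eqref{cheeger}, if $\delta$ is small then $b^u$ and $(b')^u$ are psc for \emph{all} $u\ge0$. There are finitely many types of step, and we fix one $\delta$ with this property for all of them.

\begin{lemma}\label{canon}
An equivariant step $E\to E'$ takes the canonical component of $F(E)$ to that of $F(E')$.
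\end{lemma}

\begin{proof}
This is clear for the addition of a ball. Otherwise, choose an invariant metric $G$ on $E$ which equals $b$ near $T$ and is a product near $\partial E$. Let $G'$ be the result of replacing $b$ by $b'$. Choose $u_0$ such that $G^u$ and $(G')^u$ are psc for all $u\ge u_0$.

Near the frontier of $T$ we have $b=k+dr^2$, and $k^u$ is psc for all $u$. Insert a cylinder with metric $k+dr^2$ along this frontier. Whatever its length, the same $u_0$ works for the lengthened metrics.

For $0\le w\le u_0$, use $b^w$ on $T$, use $G^{u_0}$ beyond the cylinder, and on the cylinder use $k^{u(r)}+dr^2$, where $u(r)$ moves slowly from $w$ to $u_0$ and is constant near the ends. If the cylinder is long, all these metrics are psc by Gajer's lemma (see \cite[\S2]{EF}), and they are products near $\partial E$. For $w=u_0$ the metric is canonical, and for $w=0$ it lies in $F(E;T)$. The step takes the latter to the starting point of the same path with $b'$ in place of $b$, and that path ends in the canonical component of $F(E')$.
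\end{proof}

\begin{lemma}\label{undo}
Let $R=N\times D^m$ be a tube in $V$, and let $\Gamma$ act on $R$ through $N$ or through a standard inclusion in $O(m)$. Suppose that a sequence of equivariant steps, performed in $R$ away from its frontier, turns $R$ into a manifold equivariantly diffeomorphic to $R$ relative to the frontier. Then the induced map $F(V)\to F(V')$ is an equivalence.
\end{lemma}

\begin{proof}
Give $R$ an invariant metric $b_0=h_N+g_\varepsilon$, with $\varepsilon$ so small that $b_0^u$ is psc for all $u$. Let $F(R)$ denote the metrics which equal $b_0$ near the frontier. The steps carry the component of $b_0$ in $F(R)$ to that of some metric $b_1$.

The diagrams \eqref{span} are compatible with gluing. So the composite $F(V;R)\subset F(V)\to F(V')\cong F(V)$ is homotopic to the map which replaces $b_0$ by $b_1$. By Theorem \ref{chern}, it suffices to show that $b_0$ and $b_1$ lie in the same component of $F(R)$.

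Consider the double $E=R\cup R=N\times S^m$. The metric $b_0\cup b_0$ lies in the canonical component of $F(E)$, and by Lemma \ref{canon} so does $b_1\cup b_0$. Theorem \ref{chern}, applied to the second copy of $R$, shows that $\pi_0F(R)\to\pi_0F(E)$ is injective.
\end{proof}

For $j\le2$ we have the usual \emph{cancelling pair} of moves. Take a chart $\R^j\times\R\times\R^{m-1}$ in which $\Sigma$ is the hyperplane $\R^j\times0\times\R^{m-1}$. The core of the first move is a $j$-dimensional hemisphere in $\R^j\times\R\times0$ with boundary on $\Sigma$, and the core of the second is the half-disc which it encloses. The pair is $O(j)\times O(m-1)$-invariant, and changes the domain by a compactly supported equivariant isotopy. Note that $m-1=n-j\ge3$. A move is \emph{trivial} if it is the first member of such a pair.

\begin{corollary}\label{local}
\emph{(a)} A move of dimension $j\ge3$ induces an equivalence.
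\emph{(b)} A cancelling pair induces an equivalence.
\end{corollary}

\begin{proof}
(b) The domain meets a ball containing both cells in a half-ball. This lies in one end of a tube $[0,1]\times D^n$ around a neat arc. Apply Lemma \ref{undo} with $\Gamma\subset O(m-1)$.

(a) Such a move $\mu$ is undone, up to an equivariant isotopy supported near its cell, by the move $\mu'$ of the opposite kind along the cocore. This has dimension $m\ge3$ and codimension $j\ge3$.

If $\mu$ is a drilling move, $V$ meets a neighbourhood of the cell in a tube $D^j\times D^m$. If it is an attaching move, $V$ meets that neighbourhood in $S^{j-1}\times[0,1]\times D^m$, with one end on $\Sigma$. Prolonging the interval to an arc which returns to $\Sigma$ puts this inside a tube. In both cases Lemma \ref{undo}, with $\Gamma\subset O(j)$, shows that $\mu'\mu$ is an equivalence. For the same reason $\mu''\mu'$ is an equivalence. Hence $\mu'$ is one, and so is $\mu$.
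\end{proof}

\section{Good domains: topology and geometry}\label{good}

Call a domain \emph{$r$-good} if both $(V,\Sigma)$ and $(V^c,\Sigma)$ are $r$-connected, and \emph{good} if it is $2$-good. Every domain is $0$-good, as $Q$ is connected. Domains isotopic to $M\times I$ are good.

\begin{lemma}\label{conn}
Let $r\in\{1,2\}$.
\begin{enumerate}
\item[(a)] Moves of dimension at least $r$ preserve $r$-goodness.
\item[(b)] An $(r-1)$-good domain can be made $r$-good by finitely many disjoint moves of dimension $r$. The cores may be replaced by any disjoint neat discs isotopic to them.
\end{enumerate}
\end{lemma}

\begin{proof}
Given disjoint cells, let $K$ be the union of $\Sigma$ with the cores lying in $V$, and define $K^c\subset V^c$ similarly. We claim that if $(V,K)$ and $(V^c,K^c)$ are $r$-connected, then performing all the moves gives an $r$-good domain.

Perform one move, say with core in $V^c$, and let $H$ be the handle which changes sides. Define $K'$ and $(K')^c$ using the remaining cores. The pair $(V',K\cup H)$ is a cobase change of $(V,K)$. Up to homotopy, $K\cup H$ is obtained from $K'$ by attaching an $m$-cell, with $m\ge3$. So $(V',K')$ is $r$-connected. On the other side, $(V^c,K^c)$ is obtained up to homotopy by attaching one $m$-cell to both members of $((V')^c,(K')^c)$. This changes neither $\pi_0$, nor $\pi_1$, nor relative homology with local coefficients. So the latter pair is $r$-connected too, and the claim follows by induction.

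Part (a) is now immediate. For (b), an $(r-1)$-connected finite CW pair can be made $r$-connected by attaching finitely many $r$-cells to the subspace. By general position these can be represented by disjoint neat discs.
\end{proof}

We will repeatedly use the following form of general position. Cores have dimension at most $n-2$, and $2+(n-2)<n+1$ and $1+(n-3)<n$. So neat discs of dimension at most $2$ can be isotoped off the cores of finitely many disjoint cells, and then pushed radially off the cells themselves. After shrinking it towards its core, a cell of dimension at most $2$ can likewise be moved off the others by an ambient isotopy preserving $V$.

\begin{proposition}\label{invert}
Any sequence of moves from one good domain to another induces an equivalence on $F$.
\end{proposition}

\begin{proof}
Call a move \emph{low} if its dimension is at most $2$. We prove the following claim: if $\omega$ is a sequence of moves starting at a good domain, then there is a sequence $\lambda$ of low moves, ending at a good domain, such that $\lambda\omega$ is an equivalence.

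Suppose first that $\omega$ is a single move $\mu$, of dimension $j$. If $j\ge3$, take $\lambda$ to be empty, by Corollary \ref{local}(a) and Lemma \ref{conn}(a). Now let $j\le2$. As the domain is good, $\Sigma$ is connected and any two neat $j$-discs on the same side of $\Sigma$ are homotopic as maps of pairs. They are isotopic, because $n+1\ge2j+2$. Hence $\mu$ is trivial. If $j\le1$, take $\lambda$ to be the cancelling move. If $j=2$, the cancelling move has dimension $3$, so both parts of Corollary \ref{local} together show that $\mu$ is an equivalence. Its target is good, and we again take $\lambda$ to be empty.

In general write $\omega=\mu\omega_0$, and choose $\lambda_0$ for $\omega_0$ by induction. Move the cells of $\lambda_0$ off the cell of $\mu$ one at a time, each by an isotopy preserving the current domain, and carry the later cells along. Such an isotopy acts trivially on $F$ up to homotopy, so $\lambda_0\omega_0$ remains an equivalence. Now $\mu$ commutes with $\lambda_0$, and is a move for the good domain at which $\lambda_0$ ends. Choose $\lambda_1$ for this single move. Then $\lambda_1\lambda_0\mu\omega_0\simeq(\lambda_1\mu)(\lambda_0\omega_0)$ is an equivalence, which proves the claim.

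If $\omega$ also ends at a good domain, the claim applies to $\lambda$ as well. So $\lambda\omega$ and some $\lambda'\lambda$ are equivalences. Hence $\lambda$ is an equivalence, and so is $\omega$.
\end{proof}

\section{Spaces of concordances}\label{conc}

We keep the family $W_x$ and the manifold $Y=X\times[0,1]$ of Section \ref{models}. Our plan is to replace the singular family of Proposition \ref{sweep} by a combinatorial one in which every domain is good. Proposition \ref{invert} will then give a fibration over $Y$ whose restrictions to the two ends are the ones we wish to compare.

\begin{definition}
A \emph{system} on a smooth triangulation of $Y$ assigns a smooth family of domains $V_\sigma$ to each closed simplex $\sigma$. To each face $\tau\subset\sigma$ it assigns a finite set $J(\sigma,\tau)$ of smooth families of cells over $\tau$, each having a \emph{level} $0$, $1$ or $2$. We require the following.
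\begin{enumerate}
\item[(i)] Cells of equal level in $J(\sigma,\tau)$ are disjoint, and performing the moves in order of level turns $V_\sigma|_\tau$ into $V_\tau$.
\item[(ii)] If $\tau\subset\rho\subset\sigma$, then $J(\sigma,\tau)=J(\sigma,\rho)|_\tau\sqcup J(\rho,\tau)$. Each cell in the first set is disjoint from every cell of lower level in the second.
\end{enumerate}
\end{definition}

\subsection{Showing that all domains can be made good}

\begin{proposition}\label{system}
There is a system in which every $V_\sigma$ is a family of good domains. For $\sigma\subset\partial Y$, the family $V_\sigma$ is the restriction of that in Proposition \ref{sweep}, and $J(\sigma,\tau)=\emptyset$.
\end{proposition}

We first record how local choices of discs are combined. A \emph{packet} at $y\in Y$ is a finite set of disjoint smooth families of discs in $Q$, defined near $y$. We shall consider packets with some specified further properties.

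\begin{lemma}\label{cover}
Let $Y'$ be a compact polyhedron in the interior of $Y$. Suppose that at each $y\in Y'$ there is a packet which, over $y$, avoids any finitely many given packets. Then there are finitely many packets $a$, and open sets $U_a$ covering $Y'$, with the following properties. The set $\overline U_a$ lies in the domain of $a$ and misses $\partial Y$, and distinct packets $a,a'$ are disjoint over $\overline U_a\cap\overline U_{a'}$.
\end{lemma}

\begin{proof}
Suppose that we have covered $Y'$ except for a compact polyhedron $Y_d$ of dimension at most $d$, with disjointness over the sets $U_a\cap U_{a'}$. At each $y\in Y_d$ choose a packet avoiding those $a$ for which $y\in\overline U_a$. It continues to avoid them over a neighbourhood $O_y$, which we take to miss $\partial Y$ and the other sets $\overline U_a$.

Triangulate $Y$, with $Y_d$ as a subcomplex, so finely that the closed star of each $d$-simplex of $Y_d$ lies in some $O_y$. Use the corresponding packet on the open star of the barycentre of that simplex in the barycentric subdivision. These open sets are pairwise disjoint, and they cover $Y_d$ except for its $(d-1)$-skeleton. Continue by descending induction on $d$, and finally shrink the cover.
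\end{proof}

\begin{proof}[Proof of Proposition \ref{system}]
We introduce the cells one level at a time, and say when each is \emph{on} over a simplex. The triangulation is chosen last, fine enough for all the open covers which appear.

\smallskip
\noindent\emph{Level $0$.} The folds form a closed manifold, immersed in $Y$ with codimension one. We call its local sheets \emph{walls}. By the parametrized Morse lemma, near a fold the slices are given by $-|x|^2+|z|^2\le s$. Here $s$ is a defining function for the wall, and the chart $(x,z)\in\R^p\times\R^{n+1-p}$ is well defined up to $O(p)\times O(n+1-p)$.

If $p\le n-2$, crossing the wall with $s$ increasing is an attaching move of dimension $p$, up to equivariant isotopy. Otherwise we reverse the sign of $s$, and the crossing becomes a drilling move of dimension $n+1-p\le2$. In this model we replace the passage through the singular slice by an instantaneous move at $s=0$, changing the family only for small $|s|$ and near the origin. We do so equivariantly, and in the same way along each component of the fold manifold.

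The resulting family $V_y$ has the following local form. Each $y_0\in Y$ has a neighbourhood which meets only the finite set $S(y_0)$ of walls through $y_0$. Over this neighbourhood there is a smooth family $V^\emptyset$ with disjoint cells $C_i$, $i\in S(y_0)$, and $V_y$ is obtained by performing the moves with $s_i(y)>0$. The cell $C_i$ and the function $s_i$ depend only on the wall.

Declare $C_i$ to be on over $\sigma$ if $s_i>0$ throughout $\sigma$. Performing these moves on $V^\emptyset|_\sigma$ gives a smooth family $V_\sigma^0$, which does not depend on the neighbourhood used. Let $Y_0=X\times[\epsilon,1-\epsilon]$ contain the walls and all our changes in its interior. Outside $Y_0$ the domains are good.

\smallskip
\noindent\emph{Level $1$.} A packet at $y_0$ consists of arcs of two kinds. First take neat arcs, missing all the $C_i$, whose moves make $V^\emptyset$ $1$-good. These exist by Lemma \ref{conn}(b) and general position. Second, for each $C_i$ of dimension $0$, take one arc from the boundary of this ball to $\Sigma(V^\emptyset)$, otherwise missing $\Sigma(V^\emptyset)$ and the cells. We say that this arc \emph{requires} $C_i$. The move $C_i$ followed by the move along its arc changes a domain only by an isotopy.

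These arcs extend over a neighbourhood of $y_0$, and can be chosen to avoid finitely many other arcs. Apply Lemma \ref{cover} to $Y_0$. By compactness we can thicken the arcs to cells over the sets $\overline U_a$, keeping all the disjointness properties.

A cell of the packet $a$ is on over $\sigma$ if $\sigma\subset U_a$ and the cell which it requires, if any, is on. Let $V^1_\sigma$ be the result of performing these moves on $V_\sigma^0$.

We claim that $V^1_\sigma$ is $1$-good. If $\sigma$ misses $Y_0$, this follows from Lemma \ref{conn}(a). Otherwise $\sigma\subset U_a$ for some $a$, and we may reorder the moves. Begin with the arcs of the first kind in $a$, which give a $1$-good domain. Next perform each $0$-dimensional move that is on, followed by its arc in $a$. All the remaining moves have dimension at least $1$, so the claim follows.

\smallskip
\noindent\emph{Level $2$.} Let $S^1(y_0)$ consist of the cells $C_i$, $i\in S(y_0)$, and the level $1$ cells of those packets with $y_0\in\overline U_a$. We omit any arc which requires a cell with $s_i(y_0)<0$. Near $y_0$, no other cell of level $0$ or $1$ changes its status. A \emph{state} is a subset $P\subset S^1(y_0)$ containing every member of $S^1(y_0)$ which is required by a member of $P$. It determines a smooth family $V^P$ near $y_0$. For $\sigma$ near $y_0$ we have $V^1_\sigma=V^{P}|_\sigma$, where $P$ is the set of members that are on over $\sigma$.

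For each state $P$ such that $V^P$ is $1$-good, choose neat $2$-discs whose moves make it good. We say that these discs \emph{require} the cells in $P$. They can be isotoped off all the cells in $S^1(y_0)\setminus P$, as follows. First move them off the balls of dimension $0$ in that set, and perform the moves given by these balls. The remaining cells of $S^1(y_0)\setminus P$ are now disjoint cells for the resulting domain, so we can isotope the discs off them through neat discs for that domain. During this isotopy the discs stay outside the balls, and so remain neat for $V^P$.

A packet at $y_0$ consists of such discs for all these states $P$. Since $n\ge5$, general position makes them disjoint from each other and from finitely many other $2$-discs. Apply Lemma \ref{cover} to a set $Y_1=X\times[\epsilon',1-\epsilon']$ containing all the level $1$ sets $\overline U_a$, and thicken the discs to cells. Such a cell is on over $\sigma$ if $\sigma$ lies in the open set of its packet and all the cells which it requires are on.

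Let $V_\sigma$ be the result of performing these moves on $V^1_\sigma$. If $\sigma$ meets $Y_1$, they include a full set of discs for the actual state over $\sigma$. If it does not, $V^1_\sigma$ is already good. In both cases $V_\sigma$ is good, by Lemma \ref{conn}(a).

\smallskip
\noindent\emph{The system.} A cell which is on over a simplex is on over its faces. Let $J(\sigma,\tau)$ consist of the cells which are on over $\tau$ but not over $\sigma$. Cells of equal level are disjoint by construction. A cell which is on over $\rho$ is disjoint from every cell of lower level in $J(\rho,\tau)$, since it cannot require such a cell. This gives (ii). Taking $\rho=\sigma$, it also lets us commute the moves so as to obtain (i). No changes were made near $\partial Y$.
\end{proof}

\subsection{Showing that the system gives a fibration over $Y$}

The surgery maps are only defined up to homotopy, so we need a strict model for them. For a finite poset $J$, let $\mathcal P(J)$ be the set of pairs $A\subset B$ of downward closed subsets such that $B\setminus A$ is an antichain. Order it by $(A,B)\le(A',B')$ if $A\subset A'\subset B'\subset B$.

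\begin{lemma}\label{hoco}
Let $\Phi$ be a functor from $\mathcal P(J)$ to spaces which takes every arrow with $A=A'$ to an equivalence. Then $\Phi(J,J)\to\hocolim\Phi$ is an equivalence.
\end{lemma}

\begin{proof}
Use induction on $|J|$, and let $i$ be a maximal element. Divide $\mathcal P(J)$ into three parts $\mathcal P_0$, $\mathcal P_*$ and $\mathcal P_1$, according to whether $i\notin B$, $i\in B\setminus A$ or $i\in A$. The first is $\mathcal P(J\setminus i)$, and the other two are isomorphic to $\mathcal P(J\setminus J_{\le i})$.

The poset $\mathcal P(J)$ is the Grothendieck construction on $\mathcal P_0\leftarrow\mathcal P_*\to\mathcal P_1$, where the maps remove $i$ from $B$ and add $i$ to $A$. By induction, $\hocolim\Phi$ is therefore the homotopy pushout of
\[
\Phi(J\setminus i,J\setminus i)\longleftarrow\Phi(J\setminus i,J)\longrightarrow\Phi(J,J).
\]
The left-hand arrow is an equivalence.
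\end{proof}

Let $\mathcal I$ be the poset of pairs of simplices $\tau\subset\sigma$, with $(\tau,\sigma)\le(\tau',\sigma')$ if $\tau'\subset\tau\subset\sigma\subset\sigma'$. Its nerve is a subdivision of $Y$. For a family of manifolds over a simplex, let $F$ denote the space of smooth families of metrics. Such a family, with its tubes, is trivial, so restriction to a face is an equivalence.

\begin{proposition}\label{functor}
There is a functor $\mathcal F$ from $\mathcal I$ to spaces which takes all arrows to equivalences, and which for $\sigma\subset\partial Y$ is given by $\mathcal F(\tau,\sigma)=F(V_\tau)$ and the restriction maps.
\end{proposition}

\begin{proof}
Take the system of Proposition \ref{system}, and let $\hat J(\sigma,\tau)$ be the set of steps making up the moves in $J(\sigma,\tau)$. Give it the partial order generated by two rules. In an attaching move, the surgery precedes the drilling. The steps of one move precede those of any move of higher level whose cell meets its own over some point of $\tau$.

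Incomparable steps take place in disjoint cells, and so commute. By (i), the steps can therefore be performed in the order of any linear extension. Thus a downward closed set $A$ determines a family of manifolds $V^A$ over $\tau$. For $(A,B)\in\mathcal P(\hat J(\sigma,\tau))$, the steps in $B\setminus A$ have disjoint tubes in $V^A$. Let $\Phi(A,B)\subset F(V^A)$ consist of the metrics which take the standard form $b$ near all these tubes.

To an arrow $(A,B)\le(A',B')$ we assign the map which performs the steps in $A'\setminus A$, replacing $b$ by $b'$, and forgets the conditions at the tubes in $B\setminus B'$. This is strictly functorial. Put
\[
\mathcal F(\tau,\sigma)=\hocolim_{\mathcal P(\hat J(\sigma,\tau))}\Phi .
\]
By Theorem \ref{chern} and Lemma \ref{hoco}, the inclusion of the term $F(V_\tau)$ in $\mathcal F(\tau,\sigma)$ is an equivalence.

Now let $(\tau,\sigma)\le(\tau',\sigma')$. By (ii), both $D=\hat J(\sigma',\sigma)$ and $D'=\hat J(\sigma',\tau)$ restrict to downward closed subsets of $\hat J(\sigma',\tau')$. Restriction to $\tau'$, together with $(A,B)\mapsto(A\cup D,B\cup D)$, therefore defines a map $\mathcal F(\tau,\sigma)\to\mathcal F(\tau',\sigma')$. These maps compose strictly.

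The term $F(V_\tau)$ is sent by an equivalence to the term $\Phi(D',D')=F(V_\tau|_{\tau'})$. The inclusion of this term in $\mathcal F(\tau',\sigma')$ is homotopic to the composite of the maps \eqref{span} for the remaining steps, followed by the inclusion of $F(V_{\tau'})$. That composite is induced by the moves in $J(\tau,\tau')$, which lead from good domains to good domains. It is an equivalence by Proposition \ref{invert}, applied over any point of $\tau'$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}
A finite complex is a homotopy retract of a closed manifold, namely the double of a regular neighbourhood in Euclidean space. So we may assume that $X$ is a closed manifold, and use the constructions above.

Since $\mathcal F$ takes all arrows to equivalences, $\hocolim\mathcal F$ is a quasifibration over $|\mathcal I|\cong X\times[0,1]$. Its restrictions to the two ends are therefore fibrewise equivalent. Over $X\times\{1\}$, the space $\mathcal F(\tau,\sigma)$ is the space of sections over $\tau$ of the bundle with fibres $F(W_x)$. So this restriction is the pull-back of \eqref{fib}. Over $X\times\{0\}$, constant families give a natural equivalence to $\mathcal F$ from the constant functor with value $F(V_0)\simeq\CC$. So this restriction is a product.
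\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Taking $X=S^j$ shows that all connecting maps in the homotopy sequence of \eqref{fib} are trivial. For the splitting, let $X$ be a finite Moore space mapping to $\BB$ by an isomorphism on $\pi_j$, and take a section over $X$. The connecting maps are induced by the orbit map $\phi\mapsto\phi^*(g+dt^2)$. Composing this with restriction to $M\times\{1\}$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Write $\mathrm C(M)=\Diff_\sqcup(M\times I)$, and let $\mathrm C^\infty(M)$ be its stabilization. By Corollary \ref{corA} we need only show that $\pi_{4q-1}\mathrm C(M)\otimes\Q\ne0$. The space $\mathrm C^\infty(*)$ is a homotopy retract of $\mathrm C^\infty(M)$. By the theorems of Waldhausen and Borel,
\[
\pi_{4q-1}\mathrm C^\infty(*)\otimes\Q\cong K_{4q+1}(\mathbb Z)\otimes\Q\cong\Q
\]
(see \cite{W,KRW}). So it suffices to show that this group is hit by $\pi_{4q-1}\mathrm C(D^d)\otimes\Q$ for some $d\le n$.

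By \cite[Corollary B]{KRW}, the map $\mathrm C(D^d)\to\mathrm C(D^{d+1})$ is rationally $(d-4)$-connected for $d\ge10$. This settles the case $4q\le n-3$.

For the other case, put $m=\lfloor\frac{n-1}2\rfloor$, $d=2m+1$ and $i=d+1+4q<5m-5$. Smoothing theory identifies $\pi_{4q-1}\mathrm C(D^d)$ with $\pi_i(\Top(d+1)/\Top(d),S^d)$. Rationally, stabilization corresponds to the canonical map
\[
\kappa:\pi_i(\Top(d+1)/\Top(d))\otimes\Q\longrightarrow K_{4q+1}(\mathbb Z)\otimes\Q;
\]
see \cite{BL,W}. We use the following consequences of \cite[Theorem C]{KRW}, all on rational homotopy groups in degree $i$. The map $\kappa$ factors through a map $\tilde\kappa$ defined on $B\mathrm{S}\Top(d)$. Together with the map to $B\mathrm{S}\Top$, it gives a surjection onto the sum of the two targets. Finally, $B\mathrm{S}\Top(d+1)\to B\mathrm{S}\Top$ is injective.

Choose a class for $B\mathrm{S}\Top(d)$ which dies in $B\mathrm{S}\Top$ and on which $\tilde\kappa$ is non-zero. It already dies in $B\mathrm{S}\Top(d+1)$, so it comes from $\Top(d+1)/\Top(d)$. Hence $\kappa\ne0$.
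\end{proof}

\end{document}
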